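\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\def\<{\langle}
\def\>{\rangle}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\PSL{PSL(2,\C)}
\def\G{\Gamma}
\def\e{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Generalised triangle groups of type $(2,4,2)$]{A Short Proof of Howie's Theorem on Generalised Triangle Groups of Type $(2,4,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosenberger conjectured that every generalised triangle group satisfies the Tits alternative. Howie proved that, in any counterexample of the form $\<x,y\mid x^2=y^4=W^2=1\>$, the word $W$ has exactly one letter $y^2$ and its length parameter is even, with odd part at least $17$. We give a shorter and more elementary proof, organised around the map from $\Z_2*\Z_4$ to the infinite dihedral group. All the calculations are done by hand.
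\end{abstract}

\maketitle

\section{Introduction}

A {\em generalised triangle group} of {\em type} $(p,q,r)$ is a group
$$\<x,y\mid x^p=y^q=W(x,y)^r=1\>,$$
where $p,q,r\ge2$ and $W$ is cyclically reduced of length $2k\ge2$ in $\Z_p*\Z_q$. One calls $k$ the {\em length parameter}. For $W=xy$ these are the ordinary triangle groups, which are linear and so obey the Tits alternative. The same is expected for every $W$.

\begin{conj}[Rosenberger \cite{Ros}]\label{conj}
A generalised triangle group with no non-abelian free subgroup is virtually solvable.
\end{conj}

This is known for $r>2$ \cite{FLR} and for $k\le4$ \cite{Ros,LR}. The work of many authors has reduced it to the types $(2,3,2)$, $(2,4,2)$ and $(2,5,2)$; references can be found in \cite{H24}. For type $(2,4,2)$, Howie \cite[Theorem 1.2]{H24} obtained the following, building on work of Benyash-Krivets \cite{BK03,BK07}.

\begin{thm}\label{main}
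Let $W=xy^{a(1)}\cdots xy^{a(k)}$, where each $a(j)\in\{1,2,3\}$. If Conjecture \ref{conj} fails for
$$G=\<x,y\mid x^2=y^4=W^2=1\>,$$
then
\begin{itemize}
\item exactly one of the $a(j)$ is equal to $2$;
\item $k=2^ns$ with $n\ge1$ and $s\ge17$ odd.
\end{itemize}
In particular $k\ge34$, and $W$ has length at least $68$ in $\Z_2*\Z_4$.
\end{thm}

Our purpose is to simplify the proof. Call a group {\em small} if it has no non-abelian free subgroup. This property passes to subgroups, quotients and extensions. We show that the conclusions hold whenever $G$ is small and $k\ge5$. As in \cite{H24}, the theorem then follows from the case $k\le4$ of the conjecture. We use no other result about generalised triangle groups. We do not settle the conjecture for type $(2,4,2)$, and we do not address the computer-assisted bounds in \cite{H24}.

The overall strategy is Howie's: determine the trace polynomial of $W$, and then read off restrictions on the letters. The simplifications are these.
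\begin{itemize}
\item Killing $y^2$ corresponds to reducing the trace polynomial modulo $\sqrt2$. This one observation replaces the separate parity arguments of \cite[\S\S3, 6]{H24}.
\item A lemma about three half-turns replaces the analysis of character varieties, and counting linear equations over $\F_2$ replaces Alexander polynomials and Button's largeness theorem.
\item One matrix product gives all the coefficients that we need, so the formulae of \cite{HW} are not required.
\item One presentation of the normal closure of $y^2$ serves both to halve the length of $W$ and to treat all the relevant words with $k=8$. For $k=6$ an action with six orbits suffices. These replace the calculations in subgroups of index $24$ sketched in \cite[\S5]{H24}.
\end{itemize}
Ideas taken from earlier papers are credited where they occur.

In \S\S\ref{trace}--\ref{deficiency} we reduce to the case where the trace polynomial is $\sqrt2(\lambda^2-1)^{k/2}$. Some short words are treated in \S\ref{short}, and the proof is completed in \S\ref{last}.

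\section{Trace and parity methods}\label{trace}

Throughout, $W$ and $G$ are as in Theorem \ref{main}, and $\G=\<x,y\mid x^2=y^4=1\>$. Let $\nu$ be the number of letters $y^2$ in $W$, and put
$$\ell=\sum_j a(j),\qquad \e_j=a(j)-2,\qquad h=xy,\qquad z=y^2.$$
Killing $z$ maps $\G$ onto $D_\infty=\Z_2*\Z_2$. The image of $W$ is a power of $h$ if $k+\ell$ is even, and a reflection otherwise.

We need two classical facts.
\begin{itemize}
\item[(A)] For each word $V$ in two letters there is an integer polynomial that expresses $\Tr V(A,B)$ in terms of $\Tr A$, $\Tr B$ and $\Tr AB$, for $A,B\in SL_2$ over any commutative ring (Fricke; see \cite{Hor}).
\item[(B)] A small finitely generated subgroup of $\PSL$ fixes a point of the projective line, preserves a pair of points, or is isomorphic to $A_4$, $S_4$ or $A_5$ (a standard consequence of \cite{Tits}; see \cite{Ros}).
\end{itemize}

Define
$$M(\e)=\begin{pmatrix}1&\e\\-\e&1\end{pmatrix},\quad Y=\frac{M(1)}{\sqrt2},\quad D=\begin{pmatrix}\xi&0\\0&\xi^{-1}\end{pmatrix},\quad X=DY^{-2}.$$
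Then $\Tr X=0$, $\Tr Y=\sqrt2$ and $\lambda:=\Tr XY=(\xi+\xi^{-1})/\sqrt2$. By (A), every word $V$ has a {\em trace polynomial} $\tau_V(\lambda)=\Tr V(X,Y)\in\Z[\sqrt2][\lambda]$. Since $XY^{a(j)}=DY^{\e_j}$, we have
\begin{equation}\label{product}
\tau_W(\lambda)=\Tr\prod_j DY^{\e_j}=2^{(\nu-k)/2}\,\Tr\prod_j DM(\e_j).
\end{equation}

\begin{lem}\label{basic}
The polynomial $\tau_W$ has degree $k$ and leading coefficient $\sqrt2^{\,\nu}$, and $\tau_W(-\lambda)=(-1)^k\tau_W(\lambda)$. Moreover $|\tau_W|\le2$ on $[-\sqrt2,\sqrt2]$, and $\tau_W(\sqrt2)=2\cos\big(\frac\pi4\sum_j\e_j\big)$.
\end{lem}

\begin{proof}
In \eqref{product}, let $\xi\to\infty$; replace $\xi$ by $-\xi$; take $|\xi|=1$, which makes $D$ and $Y$ unitary; and finally put $\xi=1$.
\end{proof}

\begin{lem}\label{form}
If $G$ is small, then there are integers $b,c,d\ge0$ with
$$\tau_W(\lambda)=\sqrt2^{\,\nu}\lambda^b(\lambda^2-1)^c(\lambda^2-2)^d.$$
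\end{lem}

\begin{proof}
At a root $\lambda$ of $\tau_W$, the matrices $X,Y$ define a representation $G\to\PSL$ in which $y$ has order $4$. Apply (B). If $X,Y$ have a common eigenvector, then $\lambda=\pm\sqrt2$. If they have none but preserve a pair of points, then $Y$ fixes both points and $XY$ swaps them, so $\lambda=0$. Otherwise the image is $S_4$. In its quotient $S_3$ the images of $x,y$ are distinct involutions, so $XY$ has order $3$ in $\PSL$ and $\lambda=\pm1$. Now use Lemma \ref{basic}.
\end{proof}

Reduction modulo $\sqrt2$ maps $\Z[\sqrt2][\lambda]$ onto $\F_2[\lambda]$. We embed the latter in $\F_2[\mu^{\pm1}]$ by $\lambda=\mu+\mu^{-1}$, and write $t=\mu^2$. Thus $\lambda^2-1$ becomes $t+1+t^{-1}$.

\begin{lem}\label{reduce}
If a word $V$ maps to $h^n$ in $D_\infty$, then $\tau_V\equiv\mu^n+\mu^{-n}$ modulo $\sqrt2$.
\end{lem}

\begin{proof}
By (A), the reduction of $\tau_V$ is the trace of $V$ evaluated at
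$$\begin{pmatrix}0&1\\1&0\end{pmatrix},\ \begin{pmatrix}0&\mu^{-1}\\ \mu&0\end{pmatrix}\in SL_2(\F_2[\mu^{\pm1}]).$$
These are involutions with product $\diag(\mu,\mu^{-1})$.
\end{proof}

The first part of the next result is due to Benyash-Krivets \cite{BK07}.

\begin{thm}\label{parity}
Suppose that $G$ is small.
\begin{enumerate}
\item If $\nu=0$ and $k$ is odd, then $k\le3$.
\item If $\nu>0$, then either $W$ is trivial in $D_\infty$ or $k+\ell$ is odd.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Here $W$ maps to $h^k$, so Lemmas \ref{form} and \ref{reduce} give
$$t^k+1=(t+1)^{b+2d}(t^2+t+1)^c\quad\text{in }\F_2[t].$$
The left side has no repeated factor because $k$ is odd. Hence $k\le3$.

(2) By Lemma \ref{form}, $\tau_W\equiv0$ modulo $\sqrt2$. So $W$ cannot map to $h^n$ with $n\ne0$.
\end{proof}

\section{Deformation methods}\label{deform}

In this section $\ell$ is even. The elements $u=x$, $v=yxy^{-1}$ and $z$ generate a subgroup $\Z_2*\Z_2*\Z_2$ of index $2$ in $\G$, which contains $W$. Its image in $G$ is
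$$K=\<u,v,z\mid u^2=v^2=z^2=W_1^2=W_2^2=1\>,$$
where $W_1,W_2$ are words in $u,v,z$ representing $W,yWy^{-1}$. The idea of deforming representations of $K$ comes from \cite{BK03}, and the two applications below are those made in \cite[\S2]{H24}.

Give the $3$-dimensional space $S$ of complex $2\times2$ matrices of trace zero the non-degenerate form $(A,B)=-\frac12\Tr AB$. A unit vector $A$ lies in $SL(2,\C)$, and acts on $S$ by conjugation as the half-turn about $A$. The {\em Gram point} of a triple $U,V,Z$ of unit vectors is
$$\big((U,Z),(V,Z),(U,V)\big)\in\C^3.$$
Call the triple {\em admissible} if it is a basis of $S$ and both $W_1(U,V,Z)$ and $W_2(U,V,Z)$ have trace zero. Such a triple defines a representation $K\to\PSL$.

\begin{lem}\label{axes}
Suppose that $G$ is small. Then every neighbourhood of the Gram point of an admissible triple contains infinitely many Gram points of admissible triples that lie on the coordinate axes.
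\end{lem}

\begin{proof}
The map taking three vectors to their Gram matrix is a submersion at every basis. So the given triple belongs to a holomorphic family of bases of unit vectors, parametrised by the nearby Gram points. Admissibility imposes two holomorphic equations on these three variables, and such a system has no isolated solutions.

Apply (B) to the group generated by an admissible triple. If it is $A_4$, $S_4$ or $A_5$, then $UZ,VZ,UV$ have order at most $5$ in $\PSL$, which allows only finitely many Gram points. Otherwise the group preserves a line in $S$. A line preserved by the half-turn about $A$ is either spanned by $A$ or orthogonal to $A$. No line is orthogonal to a whole basis. So one of $U,V,Z$ spans the line and is orthogonal to the other two, and the Gram point is on an axis.
\end{proof}

\begin{thm}\label{even}
Suppose that $G$ is small and $\ell$ is even.
\begin{enumerate}
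\item In Lemma \ref{form} we have $c=0$.
\item If $\nu=0$, then $k\le4$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) At $\lambda=-1$ the triple $X,YXY^{-1},Y^2$ has Gram point $(1/\sqrt2,1/\sqrt2,1/2)$, and its Gram matrix has determinant $1/4$. If $c>0$ it is therefore admissible. The point lies on no axis, contrary to Lemma \ref{axes}.

(2) Here $k$ is even; suppose that $k\ge6$. In $D_\infty$ we have $uv=h^2$ and $W=h^k$. So after making $z$ central we have $W_1=(uv)^{k/2}z^e$ for some $e\in\{0,1\}$, and conjugation by $y$ gives $W_2=(vu)^{k/2}z^e$.

On the third axis $U,V$ are orthogonal to $Z$, so their half-turns commute with that of $Z$. Admissibility then forces $(UV)^k=\pm I$, which leaves only finitely many points of this axis. Now take $U,V$ orthogonal to $Z$ with $(U,V)=\cos\theta$, where $\theta=(1+e)\pi/k$. Then $W_1,W_2$ act as rotations about $Z$ through $\pm k\theta+e\pi$, that is, as half-turns. Since $0<\theta<\pi/2$, the triple is admissible and its Gram point lies on the third axis only. This again contradicts Lemma \ref{axes}.
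\end{proof}

\section{Deficiency methods}\label{deficiency}

The next lemma is the part of \cite[Lemma 4.1]{H24} that we need. The direct proof is in the spirit of \cite{BP,H98}.

\begin{lem}\label{count}
Let $L$ have a finite presentation with $n+2$ generators in which all but $n$ of the relators are squares. If $L$ maps onto $\Z$, then $L$ is not small.
\end{lem}

\begin{proof}
After Nielsen transformations, the generator $g_0$ maps to $1\in\Z$ and the generators $g_1,\dots,g_{n+1}$ map to $0$. The kernel has generators $g_{i,j}=g_0^jg_ig_0^{-j}$, for $1\le i\le n+1$ and $j\in\Z$. Its relators are the shifts in $j$ of finitely many words, all but $n$ of which are squares. Choose $C$ so that second subscripts in any one relator differ by at most $C$, and choose $B>nC$.

We seek a homomorphism $\chi$ from the kernel to $\F_2$ that vanishes on $g_{i,j}$ unless $0\le j<B$. There are $(n+1)B$ unknowns and, since squares impose no condition, at most $n(B+C)$ equations. So a non-zero $\chi$ exists. Take three translates of $\chi$ whose supports are more than $C$ apart, and let each take values in its own factor of $\Z_2*\Z_2*\Z_2$. Every relator meets at most one support. So the kernel maps onto $\Z_2*\Z_2*\Z_2$, which is not small.
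\end{proof}

The subgroups and the estimate in the next proof are taken from \cite[\S4]{H24}, as is the use of a repeated root.

\begin{thm}\label{reduction}
Suppose that $G$ is small and $k\ge5$. Then $\nu=1$, $k=2m$ is even,
$$\tau_W(\lambda)=\sqrt2(\lambda^2-1)^m,\qquad\text{and}\qquad\sum_j\e_j\equiv\pm1\pmod 8.$$
\end{thm}

\begin{proof}
If $\nu=0$, then $\ell\equiv k$ modulo $2$, and Theorems \ref{parity}(1) and \ref{even}(2) give $k\le4$. So $\nu>0$, and Theorem \ref{parity}(2) leaves three cases.

\medskip\noindent{\em Case 1: $W$ is trivial in $D_\infty$.} The subgroup $\<h,z\>$ of index $2$ in $G$ has presentation $\<h,z\mid z^2=W^2=(xWx)^2=1\>$. Killing $z$ maps it onto $\Z$, contrary to Lemma \ref{count}.

\medskip\noindent{\em Case 2: $k$ is odd and $\ell$ is even.} In Lemma \ref{form}, $b$ is odd, and $c=0$ by Theorem \ref{even}(1). If $b=1$, then $d\ge2$ and $|\tau_W(1/\sqrt2)|\ge9/4$, contrary to Lemma \ref{basic}. Hence $\lambda^2$ divides $\tau_W$.

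The ring $R=\C[\xi]/((\xi-i)^2)$ is $\C\oplus\C\lambda$ with $\lambda^2=0$. So $X,Y$ define a representation $\rho:G\to SL(2,R)/\{\pm I\}$. Write
$$\rho(g)=(I+\lambda\kappa(g))\rho_0(g),$$
where $\rho_0$ is given by the values $X_0,Y_0$ of $X,Y$ at $\xi=i$, and $\kappa(g)$ is a complex matrix. Then $\kappa(gg')=\kappa(g)+\rho_0(g)\kappa(g')\rho_0(g)^{-1}$. The image of $\rho_0$ is dihedral of order $8$. On the subgroup $L=\rho_0^{-1}\<\rho_0(x)\>$, of index $4$, the map $g\mapsto\Tr(\kappa(g)X_0)$ is a homomorphism to $\C$. Since $(XY)^2=-(I-\lambda X_0Y_0)$, it sends $h^2\in L$ to $\Tr Y_0\ne0$. As $L$ is finitely generated, it maps onto $\Z$.

On the cosets of $L$, the element $y$ acts as a $4$-cycle. Each of $x,W$ has two fixed points and one $2$-cycle, since the parities of $k,\ell$ make $\rho_0(W)$ conjugate to $\rho_0(x)$. The Reidemeister--Schreier process gives five generators for $L$, and one relator for each cycle of $x$, $y$ and $W$. The fixed points give squares, and only three relators remain. This contradicts Lemma \ref{count}.

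\medskip\noindent{\em Case 3: $k$ is even and $\ell$ is odd.} Now $\sum_j\e_j=\ell-2k$ is odd, so $\tau_W(\sqrt2)=\pm\sqrt2$ by Lemma \ref{basic}. In Lemma \ref{form} this forces $d=0$ and $\nu+b=1$. Hence $\nu=1$ and $b=0$. It follows that $\tau_W(\sqrt2)=+\sqrt2$, which gives the congruence.
\end{proof}

\section{Short Words}\label{short}

From now on $\nu=1$ and $k=2m$. After a cyclic permutation and a change of indices,
\begin{equation}\label{centred}
W=Qz,\qquad Q=xy^{a(1-m)}x\cdots xy^{a(m-1)}x.
\end{equation}
Thus $\e_j=\pm1$ for $|j|<m$, and $\e_m=0$. Put $\delta_j=(1+\e_j)/2$ for $|j|<m$, so that $xy^{a(j)}=hz^{\delta_j}$. Products over $j$ are taken in increasing order.

\begin{lem}\label{kernel}
Let $N$ be the normal closure of $z$ in $G$. Then $G/N\cong D_\infty$, and $N$ has a presentation with generators $z_i=h^izh^{-i}$ $(i\in\Z)$ and relations $z_i^2=1$ and
$$R_i:\qquad\Big(\prod_{|j|<m}z_{i+j}^{\delta_j}\Big)z_{i+m}=z_{i-m}\prod_{|j|<m}z_{i+j}^{1-\delta_{-j}}.$$
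\end{lem}

\begin{proof}
In $\G$ the subgroup $\<h,z\>\cong\Z*\Z_2$ has index $2$, and the normal closure of $z$ is the free product of the groups $\<z_i\>$. The word $W$ maps to a reflection in $D_\infty$. So $G/N\cong D_\infty$, and $W\notin\<h,z\>$. As $W$ commutes with $W^2$, all conjugates of $W^2$ are conjugates by elements of $\<h,z\>$. The relation $W^2=1$ can be written $(Qy)z=z(Q^{-1}y)$, that is,
$$\Big(\prod_{|j|<m}hz^{\delta_j}\Big)hz=z\Big(\prod_{|j|<m}hz^{1-\delta_{-j}}\Big)h.$$
Moving every $h$ to the right gives $R_m$, and conjugating by powers of $h$ gives the other $R_i$.
\end{proof}

Observe that when $\e_{-j}=-\e_j$, the letter $z_{i+j}$ has the same exponent on both sides of $R_i$.

The groups in the next lemma are those of \cite[\S5]{H24}. The first was shown to be large by Williams \cite{Wil}. For one of the others, Howie also uses a free product of two four-groups.

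\begin{lem}\label{words}
The group $G$ is not small in either of the following cases:
\begin{enumerate}
\item $m=3$, $\e_{-1}=-\e_1$ and $\e_{-2}=\e_2=-\e_0$;
\item $m=4$, $\e_{-j}=-\e_j$ for $j=1,2,3$, and $\e_3=-\e_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Inverting $y$ replaces $\e_j$ by $-\e_j$, and inverting $Q$ replaces $\e_j$ by $-\e_{-j}$. These moves preserve the hypotheses and the isomorphism type of $G$. They allow us to prescribe $\e_0$ and $\e_1$.

\medskip
(1) Take $\e_0=\e_1=1$, so that $W=(xy)^2(xy^3)^2(xy)(xy^2)$. Let
$$F=\<\alpha,\beta,\gamma\mid\alpha^2=\beta^2=\gamma^2=(\beta\gamma)^2=1\>\cong\Z_2*(\Z_2\times\Z_2).$$
The first two rows below define a right action of $\G$ on the free left $F$-set with basis $e_1,\dots,e_6$, commuting with $F$. The other rows follow from them.
$$\begin{array}{|c|cccccc|}
\hline
 &e_1&e_2&e_3&e_4&e_5&e_6\\
\hline\hline
x&\alpha e_1&e_5&\beta e_3&\alpha e_6&e_2&\alpha e_4\\
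y&e_2&e_3&e_4&e_1&e_6&\gamma e_5\\
\hline
xy&\alpha e_2&e_6&\beta e_4&\alpha\gamma e_5&e_3&\alpha e_1\\
xy^2&\alpha e_3&\gamma e_5&\beta e_1&\alpha\gamma e_6&e_4&\alpha e_2\\
xy^3&\alpha e_4&\gamma e_6&\beta e_2&\alpha e_5&e_1&\alpha e_3\\
\hline
W&\beta\alpha e_2&\alpha\beta e_1&\beta\alpha e_4&\alpha\beta e_3&\beta\gamma e_5&\gamma\alpha\beta\alpha\gamma e_6\\
\hline
\end{array}$$
The last row shows that $W^2$ acts trivially, so $G$ acts. The stabiliser of $Fe_1$ in $G$ maps to $F$, with $x$, $y^2xy^2$, $yxy^2xy^{-1}$ going to $\alpha,\beta,\gamma$. Since $F$ is not small, neither is $G$.

\medskip
(2) Take $\e_0=\e_1=-1$, so that $\delta_{-3}=\delta_0=\delta_1=0$ and $\delta_{-1}=\delta_3=1$. In $N$, kill $z_i$ for $i\equiv2,3$ modulo $4$, and write $p_i=z_{4i}$ and $q_i=z_{4i+1}$. The two sides of $R_{4i+2}$ become identical, as do those of $R_{4i+3}$. The relations $R_{4i}$ and $R_{4i+1}$ become
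$$p_{i+1}=p_{i-1}p_i,\qquad p_ip_{i+1}q_{i+1}=q_{i-1}p_iq_ip_{i+1}.$$
Let $p_i$ run with period $3$ through the involutions of a Klein four-group, and let $b_i$ do the same in a second one. Put $q_i=p_{i-1}b_ip_{i-1}$ in their free product. The first relation holds, and both sides of the second equal $p_{i+1}b_{i+1}p_i$. So $N$ maps onto this free product, which is not small.
\end{proof}

\section{The Remaining Sub-case}\label{last}

In this section $G$ is small and $W$ has the form \eqref{centred} with $m\ge3$, so Theorem \ref{reduction} applies. Let $c_j\in\F_2$ be the coefficient of $t^j$ in $(t+1+t^{-1})^m$. The three lemmas below correspond to Lemmas 6.2--6.5 of \cite{H24}.

\begin{lem}\label{symmetry}
For $|j|<m$, we have $\e_{-j}=\e_j$ if and only if $c_j=1$.
\end{lem}

\begin{proof}
Put $P=XY$. Since $Y^2=\sqrt2Y-I$, we have
$$W(X,Y)=\pm\Big(\prod_{|j|<m}P(I-\sqrt2\,\delta_jY)\Big)PY.$$
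Expanding,
$$\tau_W\equiv\Tr(P^{2m}Y)+\sqrt2\sum_{|j|<m}\delta_j\Tr(P^{m+j}YP^{m-j}Y)\pmod2.$$
The polynomials $f_n=\Tr(P^nY)/\sqrt2$ satisfy $f_{-1}=0$, $f_0=1$ and $f_{n+1}=\lambda f_n-f_{n-1}$. Hence $f_{2m}$ reduces to $\sum_{|j|\le m}t^j$. Also $h^{m+j}yh^{m-j}y=h^{2j}$ in $D_\infty$. Dividing by $\sqrt2$ and using Lemma \ref{reduce}, we get
$$(t+1+t^{-1})^m=\sum_{|j|\le m}t^j+\sum_{|j|<m}\delta_j(t^j+t^{-j})\quad\text{in }\F_2[t^{\pm1}].$$
So $c_j=1+\delta_j+\delta_{-j}$ in $\F_2$.
\end{proof}

\begin{lem}\label{halve}
If $m$ is even, then the word of the form \eqref{centred} with exponents $a(2j)$, $|j|<m/2$, also defines a small group $G'$.
\end{lem}

\begin{proof}
For odd $j$ we have $c_j=0$, so $\e_{-j}=-\e_j$. In $N$, kill $z_i$ for all odd $i$. Then the two sides of $R_i$ become identical for odd $i$, while for even $i$ we obtain the relations of Lemma \ref{kernel} for $G'$. So $G'$ is an extension of a quotient of $N$ by $D_\infty$.
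\end{proof}

For $r=1,2$ put
$$S_r=\sum_{j=1-m}^{m-1-r}\e_j\e_{j+r},\qquad E_r=\{j:0\le j\le m-1-r,\ c_j=c_{j+r}\}.$$

\begin{lem}\label{sums}
We have $\sum_{j\in E_1}\e_j\e_{j+1}=0$. If $m$ is odd, then $|E_2|\ge(m-1)/2$, and in the case of equality $\e_{j+2}=-\e_j$ for all $j\in E_2$.
\end{lem}

\begin{proof}
With $w=\xi^{-2}$, equation \eqref{product} and Theorem \ref{reduction} give
$$\Tr\prod_{j=1-m}^{m}\diag(1,w)M(\e_j)=(1+w^2)^m.$$
Expand the trace as a sum over cyclic sequences of $2m$ matrix indices, each $1$ or $2$. A maximal run of $2$'s in positions $j+1,\dots,j+r$, with $r<2m$, contributes the factor $-\e_j\e_{j+r}w^r$. Here subscripts are read modulo $2m$, and $\e_m=0$. The coefficient of $w$ gives $S_1=0$. The coefficient of $w^2$ comes from one run of length $2$ or from two non-adjacent runs of length $1$. It gives
$$m=-(S_2+\e_{m-1}\e_{1-m})+\Big(\tfrac12\big(S_1^2-(2m-2)\big)-S_2\Big).$$
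If $m$ is odd, then $c_{m-1}=1$, so $\e_{m-1}\e_{1-m}=1$ and $S_2=-m$.

Now pair $\e_j\e_{j+r}$ with $\e_{-j}\e_{-j-r}$ for $j\ge0$. By Lemma \ref{symmetry}, these are equal if $j\in E_r$ and cancel otherwise. Thus
$$S_1=2\sum_{j\in E_1}\e_j\e_{j+1},\qquad S_2=\e_{-1}\e_1+2\sum_{j\in E_2}\e_j\e_{j+2},$$
and the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A counterexample $G$ is small, and has $k\ge5$ by \cite{Ros,LR}. Theorem \ref{reduction} gives $\nu=1$ and $k=2m$ with $m\ge3$. It remains to show that a small group of this kind cannot have $s\le15$, where $s$ is the odd part of $m$. Applying Lemma \ref{halve} as long as $m$ is even and at least $6$, we may assume that $m=4$ or $m\in\{3,5,\dots,15\}$.

If $m=4$, then $c_0c_1c_2c_3=1000$ and $E_1=\{1,2\}$. Lemmas \ref{symmetry} and \ref{sums} give the hypotheses of Lemma \ref{words}(2), a contradiction.

For odd $m$, the identity $(t+1+t^{-1})^2=t^2+1+t^{-2}$ over $\F_2$ quickly yields the following table.
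$$\begin{array}{|r|l|l|}
\hline
m&c_0c_1\cdots c_{m-1}&E_2\\
\hline\hline
3&101&0\\
5&11011&1\\
7&1101101&1,4\\
9&110000011&2,3,4\\
11&10110110101&0,3,6,7,8\\
13&1100000111011&2,3,4,7,9\\
15&101101101101101&0,3,6,9,12\\
\hline
\end{array}$$
The inequality in Lemma \ref{sums} fails except for $m=3$ and $m=11$, where it is an equality. For $m=3$ we obtain the hypotheses of Lemma \ref{words}(1), a contradiction.

For $m=11$ we use the exponent sum, as in \cite[Corollary 6.8]{H24}. The equality case gives $\e_2=-\e_0$, $\e_5=-\e_3$ and $\e_{10}=-\e_8$. Since $E_1=\{2,5\}$, we also have $\e_2\e_3+\e_5\e_6=0$, whence $\e_6=\e_2$. By Lemma \ref{symmetry},
$$\sum_j\e_j=\e_0+2(\e_2+\e_3+\e_5+\e_6+\e_8+\e_{10})=-3\e_0.$$
This contradicts the congruence in Theorem \ref{reduction}.
\end{proof}

\end{document}
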